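\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\title{Flops with moduli and a fivefold derived equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newenvironment{pf}{\paragraph{Proof}}{\qed\par\medskip}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\R}{\mathcal R}
\newcommand{\V}{\mathcal V}
\newcommand{\D}{\operatorname{D}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sym}{\operatorname{Sym}}
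\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\lra}{\longrightarrow}

\begin{document}
\maketitle

\section{Introduction}

Bridgeland \cite{Br} proved that a flop of non-singular threefolds induces an
equivalence of derived categories. The same is conjectured in all dimensions by
Bondal and Orlov \cite{BO} and by Kawamata \cite{Kaw}. This paper is about
extremal flops to which the usual local method, that of tilting bundles, cannot
be applied. The first result shows that every curve of genus at least two gives
rise to such flops.

\begin{thm}
\label{hecke}
Let $C$ be a non-singular projective curve of genus $g\geq 2$ and let
$n=2m+1\geq 3$. There is an extremal flop
\[X\lra Z\longleftarrow X'\]
of non-singular varieties of dimension $(n^2-1)(g-1)+n$, with trivial canonical
bundles, whose fibres over a point $o\in Z$ are moduli spaces of stable bundles
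on $C$ of rank $n$ and fixed determinant of degree $m+1$. Neither $X$ nor $X'$
has a tilting complex, even after completing $Z$ at $o$.
\end{thm}

The Jacobian of $C$ can be recovered from the fibre over $o$, so these flops
depend on at least $3g-3$ moduli. The second result confirms the conjecture for
a flop of the same kind in dimension five.

\begin{thm}
\label{five}
There is an extremal flop $X\to Z\leftarrow X'$ of non-singular fivefolds whose
fibres over a point $o\in Z$ are a Fano threefold of degree $14$ and a cubic
threefold. Neither side has a tilting complex, even after completing at $o$, but
there is an equivalence
\[\D(X)\cong\D(X').\]
There is also a pair of birational, derived equivalent, projective Calabi-Yau
fivefolds which have this flop as an \'etale local model at two points.
\end{thm}

These results fall short of the conjecture itself. In particular we do not know
whether the flops of Theorem \ref{hecke} induce derived equivalences.

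\medskip

Van den Bergh \cite{VdB} explained Bridgeland's theorem by constructing tilting
bundles with the same endomorphism algebra on the two sides of a flop. This
approach has since been carried out for some contractions with two-dimensional
fibres \cite{TU}, for symplectic resolutions \cite{Kal}, for quasi-symmetric
quotients \cite{HLS} and for the fivefold flop of Abuaf \cite{Se}. Global
methods have settled the conjecture for the two infinite series of
hyperk\"ahler manifolds \cite{MSYZ,DWZ}. What excludes tilting in our examples
is the odd cohomology of the exceptional fibres. Since these fibres have Picard
number one, the difficulty cannot be removed by factoring the flop over a
smaller neighbourhood of $o$.

Our construction starts from Kanemitsu's description of simple flops \cite{Kan}.
A variety with two suitable projective bundle structures is the base of a cone
with two small resolutions, but very few such varieties are known. We ask only
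for two projective bundles $W\to F$ and $W'\to F'$ which are isomorphic in
codimension one.

For Theorem \ref{hecke} the birational map is the Hecke correspondence of
Narasimhan and Ramanan \cite{NR}. In general this map crosses a series of walls
for parabolic stability \cite{BH}. The relevant feature of the slope
$(m+1)/(2m+1)$ is that the canonical class is trivial on all the curves
involved.

For Theorem \ref{five} we use two $\PP^1$-bundles lying over the Palatini
quartic. Their geometry, including the exact sequence of Lemma \ref{resolution},
is due to Kuznetsov \cite{Ku1}, who used it to identify certain admissible
subcategories on the two threefolds. What we add is the fivefold flop and the
equivalence of the full derived categories. The method of comparing two
subcategories on a blow-up by mutations also goes back to Kuznetsov
\cite{Ku2,Ku3}; it was applied to a simple flop by Ueda \cite{Ue}.

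\medskip

Section 2 sets up the mutations we need. Section 3 constructs flops from pairs
of projective bundles and gives the obstruction to tilting. Theorem \ref{five}
is proved in Section 4, and Theorem \ref{hecke} in Sections 5 and 6.

\medskip

\noindent {\bf Notation.} We work over $\C$. The bounded derived category of
coherent sheaves on $X$ is written $\D(X)$, and functors between such categories
are derived. For a vector bundle $\V$ we put $\PP(\V)=\Proj\Sym\V$. Picard
groups are written additively, and pull-backs of line bundles are often left
implicit. Fibres of contractions carry their reduced structure.

A \emph{flop} is a pair of projective birational morphisms
$X\to Z\leftarrow X'$ onto a normal variety, which contract no divisor and only
curves of canonical degree zero, such that some relatively ample divisor on $X$
has relatively anti-ample transform on $X'$. It is \emph{extremal} if both
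morphisms have relative Picard number one. A \emph{tilting complex} is a perfect
complex $T$ which generates the category of perfect complexes and satisfies
$\Hom^i(T,T)=0$ for $i\neq 0$.

\section{Admissible subcategories on a divisor}

We use the standard properties of admissible subcategories \cite{BK}. The
notation $\langle\A,\B\rangle$ for a semi-orthogonal decomposition means that
$\Hom^*(\B,\A)=0$. The left and right orthogonals of an admissible subcategory
are equivalent. If $W$ is non-singular and projective and
$\D(W)=\langle\A,\B\rangle$, then $\A$ and $\B$ are admissible, and
\begin{equation}
\label{serre}
\D(W)=\langle\B,\A\otimes\omega_W^{-1}\rangle.
\end{equation}

Throughout this section $Y$ is a non-singular quasi-projective variety and
$\iota\colon W\hookrightarrow Y$ is a non-singular projective divisor, possibly
disconnected. We assume that there is a class $H\in\Pic W$ with
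\begin{equation}
\label{setting}
\OO_W(W)=\OO_W(-H),\qquad \omega_W=\OO_W(-2H).
\end{equation}

\begin{defn}
A \emph{block} is an admissible subcategory $\LL\subset\D(W)$ such that
$\D(W)=\langle\LL,\LL(H)\rangle$. Its \emph{residual category} is
\[\R(\LL)=\{M\in\D(Y):\Hom^*(\iota_*L,M)=0\text{ for all }L\in\LL\}.\]
\end{defn}

\noindent In the language of \cite{Ku2}, a block is the first term of a
rectangular Lefschetz decomposition.

\begin{lemma}
\label{basic}
The functor $\iota_*$ embeds any block as an admissible subcategory of $\D(Y)$.
If one block is contained in another, the two are equal.
\end{lemma}

\begin{pf}
For $L_1,L_2\in\LL$ apply $\Hom^*(-,L_2)$ to the triangle
\[L_1(H)[1]\lra\iota^*\iota_*L_1\lra L_1.\]
The first term contributes nothing, so $\iota_*$ is fully faithful on $\LL$. The
image is admissible because $\iota_*$ and the inclusion of $\LL$ have adjoints
on both sides.

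A block $\LL$ is the right orthogonal of $\LL(H)$. Hence an inclusion
$\LL_2\subset\LL_1$ of blocks gives
$\LL_1=\LL_1(H)^\perp\subset\LL_2(H)^\perp=\LL_2$.
\end{pf}

\begin{lemma}
\label{rotate}
Let $\LL=\langle\A,\B\rangle$ be a block. Then $\LL'=\langle\B,\A(H)\rangle$ is
a block, and $\R(\LL)\cong\R(\LL')$.
\end{lemma}

\begin{pf}
By (\ref{serre}),
\[\D(W)=\langle\A,\B,\A(H),\B(H)\rangle=\langle\B,\A(H),\B(H),\A(2H)\rangle,\]
so $\LL'$ is a block.

Let $A\in\A$ and $M\in\D(Y)$. Since $\iota^!M=\iota^*M(-H)[-1]$, Serre duality
on $W$ shows that $\Hom^*(M,\iota_*A)$ is dual, up to a shift, to
$\Hom^*(\iota_*(A(H)),M)$. Thus the left orthogonal of $\iota_*\A$ is the right
orthogonal of $\iota_*(\A(H))$.

Now $\iota_*\A$ is an admissible subcategory of $(\iota_*\B)^\perp$. Its right
orthogonal in this category is $\R(\LL)$, and we have just seen that its left
orthogonal there is $\R(\LL')$.
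\end{pf}

We call the passage from $\LL$ to $\LL'$ a \emph{rotation}, and write $\sim$ for
the equivalence relation on blocks which rotations generate. Taking $\B=0$ shows
that $\LL\sim\LL(H)$. It follows that one can also rotate backwards: if
$\langle\B,\A(H)\rangle$ is a block then so is $\langle\A,\B\rangle$, and the
two are related by $\sim$.

\section{Flops from projective bundles}

Let $F$ and $F'$ be Fano manifolds with Picard group $\Z$. Let $\V$ and $\V'$ be
vector bundles on them, of the same rank $n\geq 2$, satisfying
\[\det\V=\omega_F^{-1},\qquad\det\V'=\omega_{F'}^{-1}.\]
Write $p\colon W=\PP(\V)\to F$ and $p'\colon W'=\PP(\V')\to F'$, with
tautological classes $H$ and $H'$. Then $K_W=-nH$ and $K_{W'}=-nH'$.

Suppose that $W\dashrightarrow W'$ is an isomorphism in codimension one. It
identifies the two Picard groups and the two canonical classes. These groups are
torsion-free, so it also identifies $H$ with $H'$.

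\begin{defn}
\label{matched}
The above data form a \emph{matched pair} if
\begin{description}
\item[(a)] the class $H$ is semi-ample on both $W$ and $W'$,
\item[(b)] there are ample classes $h\in\Pic F$ and $h'\in\Pic F'$, and an
integer $k>0$, such that $h+h'=kH$.
\end{description}
\end{defn}

\noindent Given a matched pair, put
\[X=\Spec_F\Sym\V,\qquad X'=\Spec_{F'}\Sym\V'.\]
We regard $F$ and $F'$ as the zero sections. Both varieties have the same ring
of functions
\[R=\bigoplus_{j\geq 0}H^0(W,\OO(jH))=\bigoplus_{j\geq 0}H^0(W',\OO(jH)).\]
It is normal, and finitely generated by (a). Let $Z=\Spec R$, with vertex $o$.

\begin{prop}
\label{flop}
The diagram $X\to Z\leftarrow X'$ is an extremal flop. The canonical bundles of
$X$ and $X'$ are trivial, and the fibres over $o$ are $F$ and $F'$.
\end{prop}

\begin{pf}
The canonical bundle of $X$ is the pull-back of $\omega_F\otimes\det\V$, which
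is trivial. The blow-up of $X$ along $F$ is the total space of $\OO_W(-H)$. A
finite set of sections of some $\OO_W(jH)$ without common zeros defines a proper
map from this total space to an affine space, whose fibre over the origin is
$W$. Hence $f\colon X\to Z$ is proper, with fibre $F$ over $o$. By construction
$f_*\OO_X=\OO_Z$. The map $X\to F\times Z$ is proper and affine, hence finite,
so $h$ is $f$-ample.

Let $W^\circ\subset W$ be the open set on which $W\dashrightarrow W'$ is an
isomorphism. The complement $X\setminus F$ is the $\C^*$-bundle over $W$
associated to $-H$. A complete curve in $X\setminus F$ therefore maps onto a
curve $B\subset W$ with $H\cdot B=0$. Such a curve does not lie in a fibre of
$p$, so $h\cdot B>0$, and (b) gives $h'\cdot B<0$. But a multiple of $h'$ has no
base points on $W^\circ$, so $B$ is disjoint from $W^\circ$.

All curves contracted by $f$ thus lie in $F$ or over $W\setminus W^\circ$. Both
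loci have codimension at least two. Hence $f$ is birational and contracts no
divisor. Its relative Picard number is one because $\Pic X=\Pic F$.

The same arguments apply to $X'$. The two varieties share the $\C^*$-bundle over
$W^\circ$, on which $H$ is trivial. By (b), the transform of $h$ is therefore
$-h'$.
\end{pf}

The next result uses the Grothendieck group as an obstruction, in the spirit of
\cite{DITV}. Let $\hat R$ be the complete local ring of $Z$ at $o$ and put
$\hat X=X\times_Z\Spec\hat R$.

\begin{prop}
\label{notilt}
If $H^3(F,\Q)\neq 0$ then $\hat X$ has no tilting complex. Consequently $X$ has
none over any affine Zariski or \'etale neighbourhood of $o$.
\end{prop}

\begin{pf}
Tilting complexes are preserved by flat base change between affine schemes, so
it suffices to treat $\hat X$. Suppose that $T$ is one. Then
$\Lambda=\Hom(T,T)$ is a finite $\hat R$-algebra, and the categories of perfect
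complexes on $\hat X$ and over $\Lambda$ are equivalent. Since $\hat R$ is
complete, $\Lambda$ has finitely many indecomposable projective modules. Hence
$K_0(\hat X)$ is finitely generated.

The composite $F\to\hat X\to F$ is the identity, so $K_0(F)$ is finitely
generated too. The Chern character then shows that
$\operatorname{CH}^2(F)\otimes\Q$ is finite-dimensional.

On the other hand $\operatorname{CH}_0(F)=\Z$ because $F$ is Fano. For such a
variety the Abel-Jacobi map, from homologically trivial cycles of codimension
two to the intermediate Jacobian of $H^3(F)$, is surjective
\cite[Theorem 1]{BS}. The target is a non-zero complex torus, which has infinite
rank as an abelian group. This is a contradiction.
\end{pf}

\section{The fivefold flop and the derived equivalence}

In this section we prove Theorem \ref{five}. We first describe the geometry
studied in \cite{Ku1}, with proofs of the facts that we use.

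Let $V$ be a vector space of dimension six, and write $\PP^5$ for the space of
lines in $V$. Fix a general five-dimensional space $A\subset\Lambda^2V^*$ of
skew forms, and write $\PP^4$ for the space of lines in $A$. Define
\begin{eqnarray*}
F&=&\{U\in\operatorname{Gr}(2,V): a|_U=0\text{ for all }a\in A\},\\
F'&=&\{[a]\in\PP^4:\operatorname{Pf}(a)=0\}.
\end{eqnarray*}
Then $F$ is a transverse linear section of the Grassmannian, and is a Fano
threefold of degree $14$. Forms of rank two have codimension six, so every
non-zero element of $A$ has rank at least four, and $F'$ is a non-singular cubic
threefold. The Picard groups are generated by the hyperplane classes $h$ and
$h'$, with $K_F=-h$ and $K_{F'}=-2h'$. Both threefolds have third Betti number
$10$.

Let $U$ also denote the tautological subbundle on $F$, and let $E$ be the rank
two bundle on $F'$ with fibres $\ker a$. On $\PP^4$ there is an exact sequence
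\begin{equation}
\label{pfaff}
0\lra V\otimes\OO(-1)\lra V^*\otimes\OO\lra E^*\lra 0.
\end{equation}
Restricting it to $F'$ gives
\[0\lra E\lra V\otimes\OO\lra V^*\otimes\OO(h')\lra E^*(h')\lra 0,\]
so that $c_1(E^*)=2h'$. Thus $\V=U^*$ and $\V'=E^*$ have the determinants
required in Section 3. The associated projective bundles are
\[W=\{([v],U):v\in U\},\qquad W'=\{([v],[a]):v\in\ker a\}.\]
On each of them $H$ is pulled back from $\PP^5$. Put
$\Gamma=W\times_{\PP^5}W'$.

\begin{lemma}
\label{palatini}
These data form a matched pair, with $h+h'=4H$. Locally on $\PP^5$, the map
$W\dashrightarrow W'$ is either an isomorphism or the pull-back of the threefold
Atiyah flop along a smooth morphism.
\end{lemma}

\begin{pf}
Consider the map of rank five bundles on $\PP^5$
\[\mu\colon A\otimes\OO\lra (V/\OO(-H))^*(H)=\Omega^1(2H),\qquad a\longmapsto a(v,-).\]
The variety $W'$ parameterises lines in the kernel of $\mu$. The variety $W$
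parameterises lines $U/\C v$ in the kernel of its transpose.

The bundle $\Omega^1(2H)$ is generated by its space of sections $\Lambda^2V^*$,
and $A$ is general. Hence $\mu$ is transverse to the stratification by rank. It
has corank one on a dense open subset of a hypersurface, corank two along a
non-singular curve, and nowhere larger corank. Over the corank one locus, $W$
and $W'$ both map isomorphically to the hypersurface.

Near a point of corank two, $\mu$ is the direct sum of an isomorphism and a
$2\times 2$ matrix whose entries define a smooth morphism to $\mathbb A^4$. Here
$W$ and $W'$ are the pull-backs of the two small resolutions of the cone of
singular $2\times 2$ matrices. In particular they are isomorphic in codimension
one.

On the corank one locus we have $\ker\mu=\OO(-h')$ and
\[\coker\mu=(U/\OO(-H))^*(H)=\OO(h).\]
Taking determinants gives $h+h'=c_1(\Omega^1(2H))=4H$.
\end{pf}

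It follows that $\Gamma$ is a non-singular fourfold, and is the blow-up of each
of $W$ and $W'$ along a ruled surface. Let $\Sigma$ be the exceptional divisor.
Intersecting with a fibre of $\Gamma\to W$, on which $h'$ has degree one, shows
that
\begin{equation}
\label{sigma}
h+h'=4H-\Sigma\quad\text{on }\Gamma.
\end{equation}

\begin{lemma}[Kuznetsov]
\label{resolution}
The map $j\colon\Gamma\to F\times F'$ is a closed embedding, and there is an
exact sequence on $F\times F'$
\[0\lra\OO\boxtimes E(-h')\xrightarrow{\ \alpha\ }(V/U)\boxtimes\OO(-h')
\xrightarrow{\ \beta\ }U^*\boxtimes\OO\lra j_*\OO_\Gamma(H)\lra 0.\]
\end{lemma}

\begin{pf}
The map $\alpha$ comes from the inclusion $E\subset V$. The map $\beta$ is given
by the form $a$; it is defined on $V/U$ because $a|_U=0$. Clearly
$\beta\alpha=0$. The scheme $\Gamma$ is cut out in $W\times F'$ by the condition
$a(v,-)=0$, so $\Gamma=\Proj\Sym(\coker\beta)$, with tautological class $H$.

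The pairing $U\otimes V/U\to\C$ defined by $a$ is, up to a twist by $\det U$,
the differential at $U$ of the corresponding linear equation of $F$. Since $F$
is a transverse section, $\beta$ vanishes nowhere. Its cokernel is therefore
locally cyclic. Hence $j$ is a closed embedding and
$\coker\beta=j_*\OO_\Gamma(H)$.

As $\Gamma$ is non-singular of codimension two, $\ker\beta$ is locally free of
rank two. Outside $\Gamma$ we have $U\cap\ker a=0$, so there $\alpha$ is an
isomorphism onto $\ker\beta$. A map of bundles of equal rank which is invertible
outside codimension two is invertible everywhere.
\end{pf}

We now treat the local and projective statements of Theorem \ref{five} together.
Regard $V$ as an open subset of the space $\PP^6$ of lines in $V\oplus\C$. The
varieties $\PP(\V\oplus\OO)$ and $\PP(\V'\oplus\OO)$ map to $\PP^6$, and their
canonical bundles are pulled back from $\OO(-3)$. Let $T\to\PP^6$ be one of the
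following:
\begin{description}
\item[(i)] the inclusion of $V$,
\item[(ii)] the double cover branched along a general sextic.
\end{description}
Let $X_T$ and $X'_T$ be the pull-backs to $T$ of these two varieties.

In case (i) they are the varieties $X$ and $X'$ of Proposition \ref{flop}. In
case (ii) they are birational projective fivefolds. They are non-singular by
Bertini's theorem, have trivial canonical bundles, and satisfy $H^i(\OO)=0$ for
$0<i<5$. Near the two points of $T$ above $0\in V$ they are \'etale over $X$ and
$X'$.

Let $\tilde T$ be the blow-up of $T$ at the points above $0$. Projection from
$0$ gives a flat morphism $\tilde T\to\PP^5$, of which each exceptional divisor
is a section. The varieties
\[Y=\tilde T\times_{\PP^5}W,\qquad Y'=\tilde T\times_{\PP^5}W'\]
are the blow-ups of $X_T$ and $X'_T$ along the copies of $F$ and $F'$. Their
exceptional divisors satisfy (\ref{setting}); denote their inclusions by $\iota$
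and $\iota'$. In case (ii) each divisor has two components. We then perform
every operation on both components at once, and do not distinguish them in the
notation.

Pulling back to $\Gamma$, or to $\tilde T\times_{\PP^5}\Gamma$, and pushing
forward defines functors
\[\phi\colon\D(W')\lra\D(W),\qquad\Phi\colon\D(Y')\lra\D(Y).\]

\begin{lemma}
\label{atiyah}
The functors $\phi$ and $\Phi$ are equivalences, and
$\Phi\,\iota'_*\cong\iota_*\phi$. The functor $\phi$ commutes with twisting by
$H$, and
\[\phi(\OO)=\OO,\qquad\phi(\OO(-h'))=\OO(h-4H).\]
\end{lemma}

\begin{pf}
Both functors and their right adjoints commute with restriction to open subsets
of the base, which is $\PP^5$ or $\tilde T$. We may therefore check locally that
the unit and counit are isomorphisms. By Lemma \ref{palatini} we need only
consider a flat affine base change of the Atiyah flop. For the Atiyah flop
itself the functor is an equivalence \cite[Section 3]{BO}, and it takes the
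generator $\OO\oplus\OO(-1)$ to the generator $\OO\oplus\OO(1)$. After flat base
change it is still fully faithful on the first generator and takes it to the
second, so it remains an equivalence.

The relation with $\iota_*$ is base change for a Cartier divisor. The remaining
statements follow from the projection formula and (\ref{sigma}), because
$\OO_\Gamma$ and $\OO_\Gamma(\Sigma)$ both push forward to $\OO_W$.
\end{pf}

By the projective bundle theorem \cite{Or} we obtain two blocks in $\D(W)$,
namely
\[\F=p^*\D(F),\qquad\F'=\phi\,p'^*\D(F').\]

\begin{prop}
\label{key}
The blocks $\F$ and $\F'$ satisfy $\F\sim\F'$.
\end{prop}

\begin{pf}
Write $\D(F)=\langle\OO_F,\A\rangle$. One rotation takes $\F$ to the block
\[\LL_1=\langle p^*\A,\OO(H)\rangle.\]
This block is the right orthogonal of $\LL_1(H)$. So an object $M$ lies in
$\LL_1$ precisely when
\begin{equation}
\label{test}
H^*(W,M(-2H))=0\quad\text{and}\quad p_*(M(-H))\in\langle\OO_F\rangle.
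\end{equation}

On the cubic there is a decomposition $\D(F')=\langle\OO(-h'),\B,\OO\rangle$. By
Serre duality
\[\B=\{B\in\D(F'):H^*(F',B)=H^*(F',B(-h'))=0\}.\]
Put $\K=(\phi\,p'^*\B)(2H)$. Lemma \ref{atiyah} and one rotation give
\[\F'\sim\F'(2H)=\langle\OO(h-2H),\K,\OO(2H)\rangle
\sim\langle\K,\OO(2H),\OO(h-H)\rangle.\]
Using Lemma \ref{atiyah} again, and then (\ref{pfaff}), we find
\begin{equation}
\label{vanish}
H^*(W,\OO(h-3H))=H^*(W',\OO(H-h'))=H^*(F',E^*(-h'))=0.
\end{equation}
The last two terms of our block can therefore be interchanged. Rotating
backwards gives
\[\F'\sim\langle\K,\OO(h-H),\OO(2H)\rangle
\sim\LL_2=\langle\OO(H),\K,\OO(h-H)\rangle.\]

By Lemma \ref{basic} it is now enough to check (\ref{test}) for the three terms
of $\LL_2$. For $M=\OO(H)$ it is clear. For $M=\OO(h-H)$ the first condition is
(\ref{vanish}), and the second holds because $p_*\OO(h-2H)=\OO_F[-1]$.

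Finally take $M=(\phi\,p'^*B)(2H)$ with $B\in\B$. The first condition reads
$H^*(F',B)=0$. The object $p_*(M(-H))$ is the image of $B$ under the integral
functor with kernel $j_*\OO_\Gamma(H)$. Replace this kernel by the resolution of
Lemma \ref{resolution}. Two of the three terms contribute
\[H^*(F',B)\otimes U^*\quad\text{and}\quad H^*(F',B(-h'))\otimes V/U,\]
and both are zero. Hence
\[p_*(M(-H))=H^*(F',B\otimes E(-h'))\otimes\OO_F[2],\]
which lies in $\langle\OO_F\rangle$. Thus $\LL_2=\LL_1$.
\end{pf}

\noindent {\bf Proof of Theorem \ref{five}.} The existence of the flop and the
absence of tilting complexes follow from Lemma \ref{palatini} and Propositions
\ref{flop} and \ref{notilt}.

Orlov's blow-up formula \cite{Or} reads
\[\D(Y)=\langle\iota_*(\F(-H)),\D(X_T)\rangle,\]
so $\D(X_T)\cong\R(\F(-H))$. The same formula on $Y'$, together with Lemma
\ref{atiyah}, gives $\D(X'_T)\cong\R(\F'(-H))$. These two residual categories
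are equivalent by Proposition \ref{key} and Lemma \ref{rotate}. Case (i) gives
the equivalence for the flop, and case (ii) gives it for the projective
Calabi-Yau fivefolds. \qed

\section{Hecke modifications}

We now turn to Theorem \ref{hecke}. Fix a non-singular projective curve $C$ of
genus $g\geq 2$, a point $x\in C$, an integer $n=2m+1\geq 3$ and a line bundle
$L$ of degree $m+1$. Put $L'=L^{-1}((n+1)x)$, which also has degree $m+1$.

Let $F$ and $F'$ now denote the moduli spaces of stable bundles of rank $n$ with
determinants $L$ and $L'$. Rank and degree are coprime, so these are
non-singular projective varieties of dimension $(n^2-1)(g-1)$, and there are
universal bundles $\E$ on $F\times C$ and $\E'$ on $F'\times C$. Let $\V$ and
$\V'$ be their restrictions to the point $x$, and put $W=\PP(\V)$ and
$W'=\PP(\V')$.

A point of $W$ is an inclusion of bundles $K\subset E$ in which $E$ is stable of
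determinant $L$ and $E/K\cong\OO_x$. Consider the operation
\begin{equation}
\label{dual}
(K\subset E)\longmapsto(E^*(x)\subset K^*(x)).
\end{equation}
It makes sense in families and is its own inverse, and $\det K^*(x)=L'$. It
therefore gives an isomorphism between the open subsets $W^\circ\subset W$ and
$W'^\circ\subset W'$ on which both bundles are stable.

\begin{lemma}
\label{slope}
If $E$ is stable of rank $n$ and degree $m+1$, then every subsheaf $S\subset E$
of rank $r$ with $0<r<n$ satisfies $2\deg S\leq r$.
\end{lemma}

\begin{pf}
Stability gives $2\deg S<2r(m+1)/n=r+r/n<r+1$.
\end{pf}

\begin{prop}
\label{codim}
The complements of $W^\circ$ and $W'^\circ$ have codimension at least three.
\end{prop}

\begin{pf}
By symmetry we need only consider $W$. Suppose that $E$ is stable and $K$ is
not. Then $K$ has a subbundle $S$, of some rank $r$ with $0<r<n$, such that
\[2\deg S\geq 2rm/n>r-1.\]
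Apply Lemma \ref{slope} to the saturation of $S$ in $E$. It shows that $S$ is
already saturated in $E$ and that $2\deg S=r$. In particular $r\geq 2$. The
bundle $Q=E/S$ has rank $n-r$ and degree $(n-r+1)/2$, so by Riemann-Roch
\[\chi(S,Q)=r/2-r(n-r)(g-1).\]

We first count parameters without fixing the determinant. The stack of bundles
$E$ has dimension $-\chi(E,E)$. The stack of exact sequences
$0\to S\to E\to Q\to 0$ with the given ranks and degrees has dimension
\[-\chi(S,S)-\chi(Q,Q)-\chi(Q,S)=-\chi(E,E)+\chi(S,Q).\]
Since $S\subset K$, the quotient $E\to\OO_x$ factors through $Q$. It is thus
chosen in a $\PP^{n-r-1}$ rather than in a $\PP^{n-1}$. The locus in question
therefore has codimension at least
\[r-\chi(S,Q)=r(n-r)(g-1)+r/2\geq 3.\]
Tensoring by line bundles of degree zero preserves this locus and permutes the
determinants transitively. So the same bound holds for the fixed determinant
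$L$.
\end{pf}

\section{Determinant line bundles}

It remains to normalise the universal bundles and to check the two conditions of
Definition \ref{matched}. For a sheaf $G$ on $C$, let $\lambda(G)\in\Pic F$ be
the inverse of the determinant of cohomology of $\E\otimes G$ along $C$. We
write $\chi(E\otimes G)$ for the Euler characteristic at any point $E$ of $F$.
We use the following known results.
\begin{description}
\item[(A)] The group $\Pic F$ is infinite cyclic, with ample generator $h$, and
$K_F=-2h$ \cite{Ra}. If $G$ is a bundle of rank $n$ with $\chi(E\otimes G)=0$,
then $\lambda(G)=h$ \cite{DN}.
\item[(B)] The intermediate Jacobian of $H^3(F)$ is isomorphic to the Jacobian
of $C$ \cite{NR}.
\item[(C)] For any semistable bundle $N$ on a non-singular projective curve
there is a non-zero bundle $G$ with $H^*(N\otimes G)=0$ \cite{Fa}.
\end{description}

The function $\lambda$ is additive on exact sequences. Since $\Pic F$ is
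discrete, $\lambda(G)$ depends only on the rank and degree of $G$, or
equivalently on its rank and on $\chi(E\otimes G)$.

Let $G_0$ be a bundle of rank two and degree $2g-3$. Then
$\chi(E\otimes G_0)=1$. Twisting $\E$ by a class $M\in\Pic F$ changes
$\lambda(G_0)$ by $-M$, so we may assume that
\begin{equation}
\label{normal}
\lambda(G_0)=0.
\end{equation}
We normalise $\E'$ in the same way, and write $h'$ for the ample generator of
$\Pic F'$.

\begin{lemma}
\label{det}
With these choices $\det\V=\omega_F^{-1}$ and $\det\V'=\omega_{F'}^{-1}$.
\end{lemma}

\begin{pf}
Take $G$ as in (A). The classes $2[G]$ and $n[G_0]-[\OO_x]$ both have rank $2n$,
and both have Euler characteristic zero after tensoring with $E$. Hence
\[2h=n\lambda(G_0)-\lambda(\OO_x)=c_1(\V).\]
The same applies to $F'$.
\end{pf}

By Proposition \ref{codim} we are now in the situation at the start of
Section 3. In particular $H=H'$.

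\begin{lemma}
\label{sum}
There is a relation $h+h'=nH$.
\end{lemma}

\begin{pf}
Let $\K\subset\E$ be the universal inclusion on $W^\circ\times C$. Its quotient
is $\OO(H)$, placed on $W^\circ\times\{x\}$. By (\ref{dual}) there is a class
$M\in\Pic W^\circ$ with
\[\K^*(x)\cong\E'\otimes\OO(M).\]
The quotient $\K^*/\E^*$ is $\OO(-H)$, again placed at $x$. Under the above
isomorphism it corresponds to the tautological quotient of $\V'$, twisted by
$M$. Thus $-H=H'+M$, and so $M=-2H$.

Now take determinants at a point of $C$ other than $x$, where $\K=\E$. By Lemma
\ref{det} we get $-2h=2h'-2nH$. The group $\Pic W^\circ=\Pic W$ is torsion-free,
so the relation follows.
\end{pf}

\begin{prop}
\label{semiample}
The class $H$ is semi-ample on $W$ and on $W'$.
\end{prop}

\begin{pf}
It is enough to treat $W$. Choose a non-singular double cover
$\pi\colon\hat C\to C$ which is ramified at a point $\hat x$ above $x$. On
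$W\times\hat C$ define a bundle $\mathcal N$ by the exact sequence
\begin{equation}
\label{cover}
0\lra\mathcal N\lra\pi^*\E\lra\OO(H)\boxtimes\OO_{\hat x}\lra 0.
\end{equation}
Fix a point $w=(K\subset E)$ of $W$. The corresponding bundle $N$ on $\hat C$
has rank $n$ and degree $2(m+1)-1=n$, so its slope is one.

We claim that $N$ is semistable. If not, its maximal destabilising subsheaf has
some rank $r<n$ and degree greater than $r$. The covering involution acts on $N$
and preserves this subsheaf, so its generic fibre descends to $C$. The subsheaf
is therefore contained in $\pi^*S$ for a subbundle $S\subset E$ of rank $r$. Its
degree is then at most $2\deg S$, which is at most $r$ by Lemma \ref{slope}.
This proves the claim.

By (C) there is a bundle $G$ on $\hat C$, of some rank $\rho>0$, with
$H^*(N\otimes G)=0$. The inverse determinant of cohomology of
$\mathcal N\otimes G$ then has a canonical section which does not vanish at $w$.
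By (\ref{cover}) the class of this line bundle is
\[\lambda(\pi_*G)+\rho H.\]
The same sequence shows that $\chi(E\otimes\pi_*G)=\rho$. As $\pi_*G$ has rank
$2\rho$, it follows from (\ref{normal}) that
$\lambda(\pi_*G)=\rho\,\lambda(G_0)=0$.

Thus for each point of $W$ some positive multiple of $H$ has a section not
vanishing there. By quasi-compactness one multiple of $H$ has no base points.
\end{pf}

\noindent {\bf Proof of Theorem \ref{hecke}.} Propositions \ref{codim} and
\ref{semiample}, together with Lemmas \ref{det} and \ref{sum}, show that
$(F,\V)$ and $(F',\V')$ form a matched pair of rank $n$. Proposition \ref{flop}
gives an extremal flop of dimension $\dim F+n$, with trivial canonical bundles
and with fibres $F$ and $F'$ over the vertex. By (B) both fibres have third
Betti number $2g$. Proposition \ref{notilt} therefore rules out a tilting
complex on either side. \qed

\begin{thebibliography}{99}

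\bibitem{BS} S. Bloch and V. Srinivas, Remarks on correspondences and algebraic
cycles, Amer. J. Math. 105 (1983).

\bibitem{BH} H. Boden and Y. Hu, Variations of moduli of parabolic bundles,
Math. Ann. 301 (1995).

\bibitem{BK} A. Bondal and M. Kapranov, Representable functors, Serre functors,
and mutations, Math. USSR Izv. 35 (1990).

\bibitem{BO} A. Bondal and D. Orlov, Semiorthogonal decomposition for algebraic
varieties, arXiv:alg-geom/9506012.

\bibitem{Br} T. Bridgeland, Flops and derived categories, Invent. Math. 147
(2002).

\bibitem{DITV} H. Dao, O. Iyama, R. Takahashi and C. Vial, Non-commutative
resolutions and Grothendieck groups, J. Noncommut. Geom. 9 (2015).

\bibitem{DWZ} W. Donovan, C. Wang and N. Zhang, D-equivalence conjecture for
hyperk\"ahler varieties of generalized Kummer type, arXiv:2611.04118.

\bibitem{DN} J.-M. Drezet and M. S. Narasimhan, Groupe de Picard des
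vari\'et\'es de modules de fibr\'es semi-stables sur les courbes alg\'ebriques,
Invent. Math. 97 (1989).

\bibitem{Fa} G. Faltings, Stable $G$-bundles and projective connections,
J. Algebraic Geom. 2 (1993).

\bibitem{HLS} D. Halpern-Leistner and S. Sam, Combinatorial constructions of
derived equivalences, J. Amer. Math. Soc. 33 (2020).

\bibitem{Kal} D. Kaledin, Derived equivalences by quantization, Geom. Funct.
Anal. 17 (2008).

\bibitem{Kan} A. Kanemitsu, Mukai pairs and simple $K$-equivalence, Math. Z. 302
(2022).

\bibitem{Kaw} Y. Kawamata, $D$-equivalence and $K$-equivalence, J. Differential
Geom. 61 (2002).

\bibitem{Ku1} A. Kuznetsov, Derived categories of cubic and $V_{14}$ threefolds,
Proc. Steklov Inst. Math. 246 (2004).

\bibitem{Ku2} A. Kuznetsov, Lefschetz decompositions and categorical resolutions
of singularities, Selecta Math. 13 (2008).

\bibitem{Ku3} A. Kuznetsov, Derived equivalence of Ito-Miura-Okawa-Ueda
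Calabi-Yau 3-folds, J. Math. Soc. Japan 70 (2018).

\bibitem{MSYZ} D. Maulik, J. Shen, Q. Yin and R. Zhang, The D-equivalence
conjecture for hyper-K\"ahler varieties via hyperholomorphic bundles, Invent.
Math. 241 (2025).

\bibitem{NR} M. S. Narasimhan and S. Ramanan, Deformations of the moduli space
of vector bundles over an algebraic curve, Ann. of Math. 101 (1975).

\bibitem{Or} D. Orlov, Projective bundles, monoidal transformations, and derived
categories of coherent sheaves, Russian Acad. Sci. Izv. Math. 41 (1993).

\bibitem{Ra} S. Ramanan, The moduli spaces of vector bundles over an algebraic
curve, Math. Ann. 200 (1973).

\bibitem{Se} E. Segal, A new 5-fold flop and derived equivalence, Bull. London
Math. Soc. 48 (2016).

\bibitem{TU} Y. Toda and H. Uehara, Tilting generators via ample line bundles,
Adv. Math. 223 (2010).

\bibitem{Ue} K. Ueda, $G_2$-Grassmannians and derived equivalences, Manuscripta
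Math. 159 (2019).

\bibitem{VdB} M. Van den Bergh, Three-dimensional flops and noncommutative
rings, Duke Math. J. 122 (2004).

\end{thebibliography}

\end{document}
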